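\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Cee}{\mathbb C}
\newcommand{\Zee}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fosp}{\mathfrak{o}/\mathfrak{sp}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ssec}{\subsection*}
\newcommand{\stname}{}
\newtheorem*{stat}{\stname}
\newenvironment{st}[1]{\renewcommand{\stname}{#1}\begin{stat}}{\end{stat}}

\begin{document}

\title[Complex size matrices and principal subalgebras]
{Lie algebras of complex size matrices and simple Lie algebras with a principal $\fsl_2$}
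\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple complex Lie algebras of at most countable dimension which contain a principal $\fsl_2$. This means that the algebra splits into finite dimensional $\fsl_2$-modules of integer spin and the centralizer of the Cartan element is commutative. The infinite dimensional ones form two one-parameter families: Feigin's algebras $\fsl(\lambda)$ and their subalgebras $\fosp(\lambda)$, including the Poisson limit $\lambda=\infty$.

Nothing is assumed about growth, generators, invariant forms, or the spins and their multiplicities.
\end{abstract}

\maketitle

After the preparations of \S\S 2, 3, the proof has two independent parts: a rigidity theorem (\S 4) and a finiteness theorem of Kurosh type (\S\S 5, 6). They are put together in \S 7.

\section*{\S 1. Introduction}

\ssec{1.0. Definitions}
The ground field is $\Cee$. Let $X,H,Y$ be the basis of $\fsl_2$ with
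$$[X,Y]=H,\quad [H,X]=2X,\quad [H,Y]=-2Y,$$
and let $L^{2k}$ be the irreducible module with highest weight $2k$. We call $k$ its {\it spin}. A vector has {\it height} $m$ if $H$ multiplies it by $2m$. The vectors of height $m$ in a module $M$ form the space $M_m$.

A Lie algebra $\fg$ with a distinguished subalgebra $\fsl_2$ will be called {\it principal} if

(P1) $\fg$ is a direct sum of modules $L^{2k}$, $k=1,2,\dots$, with arbitrary multiplicities;

(P2) the centralizer $\fg_0$ of $H$ is commutative.

\noindent Subalgebras of a principal Lie algebra are always assumed to contain $\fsl_2$. For simple $\fg$, nothing is gained by allowing $k=0$: an invariant vector commutes with $\fg_0$ and with $\fsl_2$, so it is central.

{\bf Examples}. 1) In a finite dimensional simple Lie algebra, (P1) and (P2) single out Kostant's principal $\fsl_2$, and the spins are the exponents \cite{K}.

2) Let $\fA_\lambda$ be the quotient of $U(\fsl_2)$ by the relation $4XY=\lambda^2-(H-1)^2$. As a Lie algebra it is Feigin's algebra $\fgl(\lambda)$ of matrices of complex size \cite{F}. It equals $\Cee\oplus\fsl(\lambda)$, where
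$$\fsl(\lambda)=L^2\oplus L^4\oplus L^6\oplus\dots$$
Unlike \cite{LS}, we do not pass to the matrix quotient at integer $\lambda$, so $\fsl(\lambda)$ is always infinite dimensional. By $\fsl(\infty)$ we mean the Poisson algebra of polynomial functions on the quadric $4XY+H^2=1$, modulo constants.

3) The odd spins span a subalgebra
$$\fosp(\lambda)=L^2\oplus L^6\oplus L^{10}\oplus\dots\subset\fsl(\lambda).$$

\ssec{1.1. The result: a summary}
Leites and Sergeev \cite{LS} obtained the Chebyshev polynomials of discrete variable as the eigenvectors of the Casimir operator in $\fgl(\lambda)_0$, and the Hahn polynomials from the other heights. The Casimir operator is diagonalizable on the commutative algebra $\fg_0$ in every principal Lie algebra. So one would like to know all of them. There might be, for instance, a complex size version of the exceptional series, or algebras with sparse or repeated spins. We prove that no such simple algebras exist.

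\begin{st}{1.1.1. Theorem}
The simple principal Lie algebras of at most countable dimension are exactly the following:

{\em i)} the finite dimensional simple Lie algebras;

{\em ii)} $\fsl(\lambda)$ and $\fosp(\lambda)$, where $\lambda\in\Cee\cup\{\infty\}$ and $\lambda\neq\pm2,\pm3,\dots$.

Two pairs $(\fg,\fsl_2)$ from {\em ii)} are isomorphic if and only if they belong to the same family and have the same $\lambda^2$.
\end{st}

Countability only serves to exclude extensions of scalars such as $\fsl(\lambda)\otimes\Cee(t)$. Without simplicity we have the following.

\begin{st}{1.1.2. Theorem}
Let $\fg$ be a finitely generated principal Lie algebra whose spins are unbounded. Then $\fg$ has a homomorphism, identical on $\fsl_2$ and with infinite dimensional image, either to some $\fsl(\lambda)$, $\lambda\in\Cee\cup\{\infty\}$, or to the Poisson algebra of the cone $4XY+H^2=0$.
\end{st}

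\begin{st}{1.1.3. Corollary}
{\em i)} A simple principal Lie algebra of countably infinite dimension contains either every spin once or every odd spin once. It has a non-degenerate invariant form. The eigenvectors of the Casimir operator in $\fg_0$ are the Chebyshev polynomials of {\em\cite{LS}}, or the Legendre polynomials if $\lambda=\infty$: either all those of positive degree or all those of odd degree.

{\em ii)} A principal Lie algebra of at most countable dimension which contains $L^2$ once and has a non-degenerate invariant form occurs in Theorem $1.1.1$.
\end{st}

In the Chern--Simons description of three-dimensional higher spin gravity (see \cite{GH}, \cite{GMS}), a summand $L^{2k}$ is a field of spin $k+1$, and the action needs an invariant form. Condition (P2) amounts to the usual parity rule for the couplings, see Lemma 2.1. Thus heading ii) lists the complex gauge algebras of such theories with one graviton.

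\ssec{1.2. Earlier work}
The algebras $\fsl(\lambda)$ were found by Feigin \cite{F} and, as higher spin algebras, in \cite{BBS}, \cite{BHS}, \cite{V}. The uniqueness results known to us prescribe the spins in advance, usually together with the leading term of the bracket or a set of generators. See \cite{FL}, the defining relations of Grozman and Leites \cite{GL}, the deformations in \cite{EKR} and, for vertex algebras, \cite{Li} and \cite{KL}. Mathieu's classification of simple graded Lie algebras \cite{Ma} does not apply, since our spaces $\fg_m$ are infinite dimensional.

We use the following known ideas: Mickelsson's step operators \cite{Mi}, total positivity of the exponential of a Jacobi matrix \cite{KM}, and the finiteness theorem for extremal elements \cite{ZK}, \cite{CSUW}. The argument with weights in 7.4 is in the spirit of \cite{WZ}.

\ssec{1.3. Outline of the proof}
The leading coefficients of the bracket make the sum of the multiplicity spaces a graded commutative algebra $R$. In \S 4 we show that any character of $R$ which is nonzero in some positive degree is automatically a homomorphism from $\fg$ to one of Feigin's algebras or their limits.

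The difficulty is to produce such a character, for there is none when $\fg$ is finite dimensional, and $R$ is not known to be finitely generated. We let $\fg$ act on its highest weight vectors of large spin. In the limit these operators commute, and they generate a commutative algebra which we prove to be finitely generated. Its prime ideals give non-nilpotent elements of $R$.

\section*{\S 2. The algebra of leading coefficients}

\ssec{2.0. Transvectants}
We write $(x)_n=x(x-1)\cdots(x-n+1)$ for the {\it falling} factorial. Realize $L^{2k}$ as the forms of degree $2k$ in $u,v$, with $X=u\partial_v$ and $Y=v\partial_u$. The transvectant
$$(f,g)_n=\sum_s(-1)^s\binom ns\,\partial_u^{n-s}\partial_v^sf\cdot\partial_u^s\partial_v^{n-s}g$$
projects $L^{2k}\otimes L^{2l}$ onto $L^{2(k+l-n)}$ for $n\le2\min(k,l)$, and vanishes for larger $n$. We identify $\fsl_2$ with $L^2$ by $X=u^2/2$, $H=-uv$, $Y=-v^2/2$. Then $x\in\fsl_2$ acts as $(x,\cdot)_1$.

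A principal Lie algebra has the form $\fg=\bigoplus_{k\ge1}V_k\otimes L^{2k}$, with
$$[a\otimes f,\,b\otimes g]=\sum_n\mu_n(a,b)\otimes(f,g)_n,\qquad \mu_n:V_k\otimes V_l\to V_{k+l-n}.$$
We set $\mu_n=0$ for $n>2\min(k,l)$. For $a\in V_k$, put
$$|a|=2k-2,\qquad a^{(m)}=a\otimes u^{k+m}v^{k-m}.$$

\begin{st}{2.1. Lemma}
The map $\mu_n$ is zero for even $n$ and symmetric for odd $n$.
\end{st}

\begin{proof}
The summands of $[a^{(0)},b^{(0)}]=0$ have different spins, so each of them vanishes. For even $n\le2\min(k,l)$ we have $(u^kv^k,u^lv^l)_n\ne0$, by the formula for the Clebsch--Gordan coefficients with zero projections (\cite{E}, \S 3.7). The symmetry follows from $(f,g)_n=(-1)^n(g,f)_n$.
\end{proof}

\begin{st}{2.2. Lemma}
Let $a,b,c$ have spins $A/2,B/2,C/2$, and let $r\le A$. Then
$$\sum_{n+n'=r}(B)_n(C)_{n'}\Big(\mu_n(b,\mu_{n'}(c,a))-\mu_{n'}(c,\mu_n(b,a))\Big)=0.\eqno{(2.2.1)}$$
The product $ab=\mu_1(a,b)$ makes $R=\bigoplus V_k$ a commutative associative algebra with unit, graded by $|a|$.
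\end{st}

\begin{proof}
We have $(u^B,\cdot)_n=(B)_nu^{B-n}\partial_v^n$. Hence $b\otimes u^B$ and $c\otimes u^C$ commute. Apply the commutator of their adjoint operators to $a\otimes v^A$. The coefficient of $u^{B+C-r}v^{A-r}$ gives (2.2.1). For $r=2$ this reads $b(ca)=c(ba)$, which implies associativity. The unit is the element $1\in V_1$ with $1\otimes L^2=\fsl_2$.
\end{proof}

\begin{st}{2.3. Lemma}
For $z\in V_1$, the operator $a\otimes f\mapsto za\otimes f$ commutes with $\ad\fg$. If $\fg$ is simple and of at most countable dimension, then $V_1=\Cee$.
\end{st}

\begin{proof}
The derivation $\ad(z\otimes H)$ sends $a^{(m)}$ to $2m(za)^{(m)}$. Apply it to $[a^{(k)},b^{(m)}]$, where $a\in V_k$ and $b\in V_l$. For odd $n\le2\min(k,l)$ and $-l\le m\le l-n$ we get
$$k\big(z\mu_n(a,b)-\mu_n(za,b)\big)+m\big(z\mu_n(a,b)-\mu_n(a,zb)\big)=0.$$
At least two values of $m$ are allowed, so both differences vanish.

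If $\fg$ is simple, the operators commuting with $\ad\fg$ form a division algebra. If its dimension is at most countable, it is $\Cee$.
\end{proof}

\section*{\S 3. Feigin's algebras as a family with two parameters}

\ssec{3.0}
Let $\fA$ be the algebra over $\Cee[\hbar,\nu]$ with generators $X,H,Y$ and relations
$$HX-XH=2\hbar X,\qquad HY-YH=-2\hbar Y,$$
$$4XY=\nu-(H-\hbar)^2,\qquad 4YX=\nu-(H+\hbar)^2.$$
This is the Rees algebra of $U(\fsl_2)$. Equip it with the bracket $\hbar^{-1}(xy-yx)$. Then $\fA=\Cee[\hbar,\nu]\otimes\bigoplus_{k\ge0}L^{2k}$, where we identify $X^k$ with $(u^2/2)^k$.

The polynomials in $H$ commute. So, as in Lemma 2.1,
$$[f,g]=\sum_{n\text{ odd}}m_n(k,l)\,(f,g)_n\qquad\text{for }f\in L^{2k},\ g\in L^{2l}.$$
The polynomial $m_n$ is homogeneous of degree $n-1$, where $\deg\hbar=1$ and $\deg\nu=2$. Hence it depends only on $q=\hbar^2$ and $\nu$, and $m_3$ is linear in $(q,\nu)$. Setting $\hbar=\nu=0$ we see that $m_1=1$.

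For $(q,\nu)\in\Cee^2$, denote by $\fL(q,\nu)$ the resulting principal Lie algebra $\bigoplus_{k\ge1}L^{2k}$. Rescaling $L^{2k}$ by $c^{k-1}$ shows that $\fL(q,\nu)\simeq\fL(c^2q,c^2\nu)$. Thus $\fL(q,\nu)\simeq\fsl(\lambda)$ with $\lambda^2=\nu/q$ if $(q,\nu)\ne(0,0)$. The algebra $\fL(0,0)$ is the ideal of functions without constant term in the Poisson algebra of the cone.

\begin{st}{3.1. Lemma}
The algebra $\fL(q,\nu)$ has an invariant form whose restriction to $L^{2k}$ is a fixed non-degenerate form times
$$\prod_{j=2}^k(\nu-j^2q).$$
For $k\ge2$ we have $m_3(2,k)=c_k(\nu-k^2q)$, where $c_k\ne0$.
\end{st}

\begin{proof}
By \cite{LS}, Theorem 9.2, the trace form of $\fgl(\lambda)$ on $L^{2k}$ is a fixed non-degenerate form times $\lambda(\lambda^2-1)\cdots(\lambda^2-k^2)$. Divide by $\lambda(\lambda^2-1)$ and homogenize. Invariance is a polynomial identity, so it holds for all $(q,\nu)$.

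Now compare the two sides of $\langle[f,g],h\rangle=-\langle g,[f,h]\rangle$ for $f\in L^4$, $g\in L^{2k-2}$, $h\in L^{2k}$. The left side involves $m_1=1$, and the right side involves $m_3(2,k)$. This gives the formula.
\end{proof}

\begin{st}{3.2. Lemma}
A principal Lie algebra with $V_1=\Cee$ and a non-degenerate invariant form is simple.
\end{st}

\begin{proof}
Let $x\ne0$ lie in an ideal. Since $\fg=[\fsl_2,\fg]$, there are $s\in\fsl_2$ and $y\in\fg$ with $\langle x,[y,s]\rangle\ne0$. Then $[x,y]$ has a nonzero component of spin 1. An ideal is an $\fsl_2$-submodule, so it contains $\fsl_2$, and hence $\fg$.
\end{proof}

\section*{\S 4. Characters of $R$ are homomorphisms of Lie algebras}

In this section $\psi:R\to\Cee$ is an algebra homomorphism, and $t\in R$ is a homogeneous element of positive degree with $\psi(t)=1$.

\ssec{4.0}
Fix an odd $n\ge3$. Put $N(x)=(x+1)_{n-1}$ and $N_a=N(|a|)$. The polynomial $N$ is positive and strictly increasing for $x\ge n-1$. We consider symmetric bilinear forms $\eps$, defined on the elements of $R$ of degree $\ge n-1$, such that
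$$N_b\big(\eps(b,ac)-\psi(c)\eps(a,b)\big)=N_c\big(\eps(c,ab)-\psi(b)\eps(a,c)\big)\eqno{(4.0.1)}$$
for homogeneous $a,b,c$. The form $\psi\otimes\psi$ is a solution. Replacing $t$ by a power, we assume that $|t|\ge n-1$.

\begin{st}{4.1. Lemma}
Let $\eps$ satisfy $(4.0.1)$.

{\em i)} There are constants $\alpha,\beta$ such that, for $x=|t^i|\ne y=|t^j|$,
$$\eps(t^i,t^j)=\alpha+\frac{\beta}{(x+1)(y+1)(x+y+1)}.$$
If $n\ge5$, then $\beta=0$.

{\em ii)} If $\alpha=\beta=0$, then $\eps=0$.
\end{st}

\begin{proof}
Add the three cyclic permutations of (4.0.1). The terms containing products in $R$ cancel. Taking $c=t$, we obtain
$$(N_a-N_b)\,\eps(a,b)=U(a)\psi(b)-U(b)\psi(a),\qquad U(a)=(N_a-N_t)\,\eps(a,t).\eqno{(4.1.1)}$$

i) Let $x,y,z$ run over the degrees of the positive powers of $t$, and write $\eps(x,y)$ and $U(x)$ accordingly. Then
$$\eps(x,y)=\frac{U(x)-U(y)}{N(x)-N(y)}\quad\text{for }x\ne y,\eqno{(4.1.2)}$$
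$$N(y)\big(\eps(x+z,y)-\eps(x,y)\big)=N(z)\big(\eps(x+y,z)-\eps(x,z)\big).\eqno{(4.1.3)}$$

First we show that $U$ is rational for large $x$. Interchange $x$ and $y$ in (4.1.3), fix $y$ and $z$, and substitute (4.1.2). For large $x$ this gives
$$U(x+y)=\rho_z(x)U(x)+\sigma_z(x),$$
where $\rho_z$ and $\sigma_z$ are rational functions and
$$\rho_z(\infty)=\frac{N(y+z)-N(y)}{N(z)}=1+\frac{(n-1)y}{z}+O(z^{-2}).$$
This number depends on $z$. Subtracting the equations for two suitable values of $z$, we find that $U(x)$ agrees with a rational function for large $x$.

Put $r=n-1$. We may subtract a constant from $\eps$, which changes $U$ by a multiple of $N$. We may also add a constant to $U$ in (4.1.2). So assume that the Laurent series of $U$ at $\infty$ contains neither $x^r$ nor $x^0$.

Suppose its leading term is $cx^d$ with $d>0$. Then $\eps(x,y)\sim cx^{d-r}$ as $x\to\infty$, and $d\ne r$. The leading terms of (4.1.3) give $zN(y)=yN(z)$ for all $y,z$, which is false.

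Hence $U(x)=O(1/x)$, and $\eps(x,y)=-U(y)x^{-r}+O(x^{-r-1})$. Now the terms $x^{-r-1}$ in (4.1.3) give $zN(y)U(y)=yN(z)U(z)$. Thus, for all $y$,
$$U(y)=-\beta\,\frac{y}{N(y)}.$$
For $n=3$, we have $N(y)=y(y+1)$, and (4.1.2) becomes the required formula.

For $n\ge5$, we have $N(y)\eps(x,y)=\beta y/N(x)+O(x^{1-2r})$. So (4.1.3) implies
$$\beta\left[y\Big(\frac1{N(x+z)}-\frac1{N(x)}\Big)-z\Big(\frac1{N(x+y)}-\frac1{N(x)}\Big)\right]=O(x^{1-2r}).$$
For $y\ne z$, the expression in square brackets is asymptotic to
$$\tfrac12r(r+1)\,yz(z-y)\,x^{-r-2}.$$
Since $r\ge4$, it follows that $\beta=0$.

ii) With the definition (4.1.1), we now have $U(t^j)=0$ for all $j$. Therefore $\eps(a,t^j)=U(a)/(N_a-N(z))$ whenever $z=|t^j|\ne|a|$.

Fix $a$, and fix $i$ with $y=|t^i|\ne|a|$. Apply (4.0.1) to the triple $(t^i,a,t^j)$ with $j$ large:
$$N_aU(a)\left(\frac1{N_a-N(y+z)}-\frac1{N_a-N(y)}\right)=\frac{N(z)\,U(at^i)}{N(|a|+y)-N(z)}.$$
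This is an identity of rational functions of $z$. The left side is regular at $z=|a|+y$, so $U(at^i)=0$. Then the left side vanishes, and $U(a)=0$.

By (4.1.1), $\eps(a,b)=0$ for $|a|\ne|b|$. For $|a|=|b|$, apply (4.0.1) with $c$ a high power of $t$. All terms other than $N_b\eps(a,b)$ vanish.
\end{proof}

\begin{st}{4.2. Corollary}
For distinct $k,l\ge2$, we have
$$m_3(k,l)=\alpha+\frac{\beta}{(2k-1)(2l-1)(2k+2l-3)},$$
and $(q,\nu)\mapsto(\alpha,\beta)$ is a linear bijection.
\end{st}

\begin{proof}
The algebra $R$ of $\fL(q,\nu)$ is $\Cee[t]$ with $t\in V_2$. By (2.2.1) with $r=4$, the constants $m_3$ satisfy (4.0.1) for $n=3$. If $\alpha=\beta=0$, then $m_3=0$ by Lemma 4.1, and $q=\nu=0$ by Lemma 3.1.
\end{proof}

\begin{st}{4.3. Theorem}
Let $\fg$ be a principal Lie algebra, and let $\psi$ be a character of $R$ with $\psi(t)=1$ for some homogeneous $t$ of positive degree. Then, for some $(q,\nu)$, the map $a\otimes f\mapsto\psi(a)f$ is a homomorphism $\fg\to\fL(q,\nu)$.
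\end{st}

\begin{proof}
We prove by induction on odd $n$ that, for $a\in V_k$, $b\in V_l$ and $n<2\min(k,l)$,
$$\psi(\mu_n(a,b))=m_n(k,l)\,\psi(a)\psi(b).\eqno{(4.3.1)}$$
For $n=1$ this is the multiplicativity of $\psi$.

For $n=3$, the form $\psi\circ\mu_3$ satisfies (4.0.1), by (2.2.1) with $r=4$. By Corollary 4.2 we can choose $(q,\nu)$ so that $m_3$ has the same constants $\alpha,\beta$. Then Lemma 4.1 ii) gives (4.3.1).

Let $n\ge5$, and let $\eps(a,b)$ be the difference of the two sides of (4.3.1). Take (2.2.1) with $r=n+1$ and apply $\psi$. Subtract the same identity for $\fL(q,\nu)$, multiplied by $\psi(a)\psi(b)\psi(c)$. The terms in which both indices are less than $n$ cancel by induction, and (4.0.1) remains. By Lemma 4.1, $\eps=\alpha\,\psi\otimes\psi$.

To see that $\alpha=0$, subtract the full Jacobi identities in the same way, for elements $t^i\otimes f$, $t^i\otimes g$, $t^i\otimes h$. Here $f,g,h$ are forms of degree $B=|t^i|+2>n$. Put $D_f=(f,\cdot)_1$ and $\Omega_f=(f,\cdot)_n$. We obtain
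$$\alpha\big([D_f,\Omega_g]+[\Omega_f,D_g]-\Omega_{(f,g)_1}-D_{(f,g)_n}\big)h=0.\eqno{(4.3.2)}$$
Take $f=u^B$ and $g=u^{B-1}v$. Then $(f,g)_1=Bu^{2B-2}$, $(f,g)_n=0$, and
$$D_f=Bu^{B-1}\partial_v,\qquad D_g=(B-1)u^{B-2}v\partial_v-u^{B-1}\partial_u,$$
$$\Omega_f=(B)_nu^{B-n}\partial_v^n,\qquad
\Omega_g=(B-1)_nu^{B-1-n}v\partial_v^n-n(B-1)_{n-1}u^{B-n}\partial_u\partial_v^{n-1}.$$
So the operator in parentheses in (4.3.2) equals $Bu^{2B-2-n}\partial_v^n$ times
$$2(B-1)_n+2n(B-1)(B-1)_{n-1}-(2B-2)_n.$$
By Vandermonde's identity this number is
$$-\sum_{s=2}^{n-2}\binom ns(B-1)_s(B-1)_{n-s}<0.$$
Taking $h=v^B$, we get $\alpha=0$.
\end{proof}

\section*{\S 5. A nilpotent quotient}

\ssec{5.0}
In \S\S 5, 6 we work with a graded Lie algebra $G=\bigoplus_{j\ge1}G^j$ generated by a finite dimensional space $G^1$. We call $j$ the {\it length}. We assume that $\fsl_2$ acts on $G$ by derivations preserving the length, and that $\fsl_2\ltimes G$ is principal. Let $G(l)$ be the sum of the submodules of spin $l$, and let $\kappa$ be the largest spin in $G^1$.

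By Lemma 2.1, the map $a^{(m)}\mapsto(-1)^{k+m+1}a^{(m)}$, $a\in V_k$, is an automorphism of $G$. Its $(-1)$-eigenspace is
$$\fp=\operatorname{Span}\big(a^{(m)}:\ a\in V_k,\ m\equiv k\bmod 2\big).$$
Hence $I=\fp+[\fp,\fp]$ is an ideal. It is graded by length and height, but it need not be an $\fsl_2$-submodule.

\begin{st}{5.1. Lemma}
There is a number $w$ such that, for every large $l$, all but at most $w$ of the spaces $G(l)_D$, $D\in\Zee$, lie in $I$.
\end{st}

\begin{proof}
For $l>\kappa$, the space $G(l)$ lies in the sum of the $[G^1,G(l')]$ with $|l'-l|\le\kappa$. So it suffices to prove the following for fixed $k$ and large $l$: the maps
$$L^{2k}\otimes L^{2l}\to G/I,\qquad f\otimes g\mapsto[a\otimes f,\,c\otimes g],$$
vanish outside a set of heights which is independent of $a$ and $c$ and has bounded cardinality. We discard the $4k$ heights with $|D|>l-k$.

Take a functional on the part of height $D$ which factors through such a map. By means of the invariant pairings it is represented by a tensor
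$$\sum_dx_d\;u^{k+d}v^{k-d}\otimes u^{P-d}v^{Q+d},\qquad P=l-D,\quad Q=l+D.$$
Since $\fp\subset I$, only the $k$ values of $d$ with $k-d$ odd occur. By Lemma 2.1, all even transvectants of this tensor vanish:
$$\sum_dx_d\sum_s(-1)^s\binom ns(k+d)_{n-s}(k-d)_s(P-d)_s(Q+d)_{n-s}=0\eqno{(5.1.1)}$$
for $n=0,2,\dots,2k$.

The coefficients of this system are polynomials in $P,Q$. Keep only the terms of degree $n$ in the $n$th equation, and put $F=\sum x_du^{k+d}v^{k-d}$. The resulting system is
$$(Q\partial_u-P\partial_v)^nF\big|_{u=v=1}=0\qquad\text{for even }n.$$
It says that $F$ changes sign under the reflection which fixes $(1,1)$ and negates $(Q,-P)$. The form $F$ also changes sign under $v\mapsto-v$.

Both reflections preserve $Pu^2+Qv^2$, and for suitable $P/Q$ their product is a rotation of infinite order. The form $F$ is invariant under this rotation, so it is a multiple of $(Pu^2+Qv^2)^k$. But this power does not change sign under the reflections. Hence $F=0$.

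It follows that some $k\times k$ minor of (5.1.1) is a nonzero polynomial in $l$ and $D$. For large $l$ it is a nonzero polynomial in $D$ of bounded degree. Outside its roots all $x_d$ vanish.
\end{proof}

Call $\gamma\in SL_2(\Cee)$ {\it good} if, for every $l$, all minors of the matrix of $\gamma$ in the monomial basis of $L^{2l}$ are nonzero.

\begin{st}{5.2. Lemma}
The good elements are Zariski dense. Let $\gamma$ be good, let $c\in V_l$, and suppose that at most $r$ of the vectors $c^{(m)}$ lie outside $I$. Then any $r$ of the vectors $\gamma c^{(m)}$ span $c\otimes L^{2l}$ modulo $I$.
\end{st}

\begin{proof}
In the basis of ordered wedges of monomials, $X+Y$ acts on $\Lambda^rL^{2l}$ by an irreducible matrix with nonnegative entries. So all entries of $\exp(X+Y)$ on $\Lambda^rL^{2l}$ are positive. Thus no minor vanishes identically on $SL_2(\Cee)$. The good elements form the complement of countably many proper subvarieties, so they are dense. The last statement is the invertibility of an $r\times r$ submatrix.
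\end{proof}

\begin{st}{5.3. Theorem}
For all large $j$, we have $G^j\subset I$.
\end{st}

\begin{proof}
We say that $x$ has $\gamma$-height $m$ if $\gamma^{-1}x$ has height $m$. Elements of $\gamma$-height $0$ commute. We use two ways of spanning $G^1$.

(a) For every good $\gamma$, the space $G^1$ is spanned modulo $I$ by vectors of $\gamma$-heights $1,\dots,\kappa$. This follows from Lemma 5.2, since for $a\in V_k$ only $k$ of the vectors $a^{(m)}$ lie outside $\fp$.

(b) There are good $\gamma_1,\dots,\gamma_p$ with $G^1=\sum_s\gamma_s(G^1)_0$. This follows from density, since $(G^1)_0$ generates $G^1$ as a module.

Put $W=2wp$. We claim that
$$(\ad G^1)^W\,G(l)\subset I\qquad\text{for large }l.\eqno{(5.3.1)}$$
By (b), it suffices to consider a product of $W$ operators $\ad x$, where each $x$ lies in some $\gamma_s(G^1)_0$. At least $2w$ factors have the same $s$. Put $\gamma=\gamma_s$, and mark $w$ of these factors, no two of them adjacent. By (a), we may assume modulo $I$ that every unmarked factor has a definite $\gamma$-height between $1$ and $\kappa$.

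Let $j_i$ be the total $\gamma$-height of the factors that act before the $i$th marked one. Then
$$0\le j_1<j_2<\dots<j_w\le\kappa W.$$
Let $c\in V_l$ with $l\ge\kappa W$. The product kills $\gamma c^{(-j_i)}$, because the $i$th marked factor is applied to an element of $\gamma$-height $0$. By Lemmas 5.1 and 5.2, these $w$ vectors span $c\otimes L^{2l}$ modulo $I$ when $l$ is large. This proves (5.3.1).

For $l>\kappa W$, the space $G(l)$ lies in $\sum_{l'\ge l-\kappa W}(\ad G^1)^WG(l')$. So there is an $l_0$ such that $G(l)\subset I$ for all $l\ge l_0$. Consequently $X^jG\subset I$ for $j\ge2l_0$, since $X^j$ kills the smaller spins.

Finally, $G^1$ is spanned modulo $I$ by the vectors $Xx$ with $x\in\fp\cap G^1$. For such $x_1,\dots,x_j$, the Leibniz rule gives
$$X^j[x_1,[x_2,\dots,x_j]]\equiv j!\,[Xx_1,[Xx_2,\dots,Xx_j]]\pmod I.$$
Indeed, in every other term some $x_i\in I$ is left untouched. Hence $G^j\subset I$ for $j\ge2l_0$.
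\end{proof}

\section*{\S 6. Step operators at large spin}

\ssec{6.0}
In this section $V_l$ refers to $G$, and we identify it with the space of highest weight vectors in $G(l)$. Let $V=\bigoplus V_l$, and let $\pi:G\to V$ be the projection along $YG$. For $x\in G_m$, define Mickelsson's step operator
$$z_x:V_l\to V_{l+m},\qquad z_xc=\pi[x,c].$$
If $x$ has spin $k$, then $z_x$ is a multiple of $\mu_{k-m}$ with one argument fixed. Therefore
$$z_x=0\quad\text{for }x\in\fp.\eqno{(6.0.1)}$$

\begin{st}{6.1. Lemma}
Let $y\in G_{m'}$ and $c\in V_l$, where $l$ is large. Then
$$\pi[x,[y,c]]=\sum_{i\ge0}\frac{(-1)^i}{i!\,(2l+2m'+2i)_i}\;z_{Y^ix}\,z_{X^iy}\,c.$$
\end{st}

\begin{proof}
Write $[y,c]=\sum Y^ic_i$ with $c_i\in V_{l+m'+i}$. Apply $\pi X^i$. Since $Xc=0$, we get
$$z_{X^iy}c=X^iY^ic_i=i!\,(2l+2m'+2i)_i\,c_i.$$
It remains to note that $\pi[x,Yg]=-\pi[Yx,g]$ for all $g\in G$.
\end{proof}

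\ssec{6.2. The commutative limit}
We consider operators on $V$ which shift the spin by bounded amounts, modulo those that vanish on $V_l$ for all large $l$. Let $\ell$ be the operator equal to $l$ on $V_l$. Let $\cO$ be the ring of rational functions of $\ell$ regular at $\infty$.

Put $\hat z_x=z_x\ell^{-1}$. For $x\in G_m$, we have $\ell\hat z_x=\hat z_x(\ell+m)$. Let $\cZ^j$ be the $\cO$-span of the products $\hat z_{x_1}\cdots\hat z_{x_r}$, where the $x_i$ have definite heights and lengths, and the total length is $j$. Put $\cZ^0=\cO$. Each $\cZ^j$ is a finitely generated $\cO$-module. Let $\cZ$ be the graded ring $\bigoplus_j\cZ^j$.

For $x\in G_m$ and $y\in G_{m'}$, Lemma 6.1 gives, modulo $\cZ\ell^{-1}$,
$$\hat z_{[x,y]}\equiv[\hat z_x,\hat z_y]\ell+m'\hat z_x\hat z_y-m\hat z_y\hat z_x-\tfrac12\big(\hat z_{Yx}\hat z_{Xy}-\hat z_{Yy}\hat z_{Xx}\big).$$
In particular $[\hat z_x,\hat z_y]\in\cZ\ell^{-1}$. Also $[\cO,\cZ]\subset\cZ\ell^{-2}$. Hence
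$$\cC=\cZ/\cZ\ell^{-1}$$
is a commutative graded $\Cee$-algebra. The rule $(g,g')\mapsto[g,g']\ell$ induces a bracket $\{\cdot,\cdot\}$ on $\cC$ which is a derivation in each argument.

Let $\zeta(x)$ be the class of $\hat z_x$. These classes generate $\cC$, and
$$\begin{aligned}\zeta([x,y])={}&\{\zeta(x),\zeta(y)\}+(m'-m)\,\zeta(x)\zeta(y)\\
&-\tfrac12\big(\zeta(Yx)\zeta(Xy)-\zeta(Yy)\zeta(Xx)\big).\end{aligned}\eqno{(6.2.1)}$$

\begin{st}{6.3. Lemma}
The algebra $\cC$ is finitely generated. If the spins of $G$ are unbounded, then $\cC$ is infinite dimensional.
\end{st}

\begin{proof}
By (6.0.1), $\zeta(\fp)=0$. By (6.2.1), if $x,y\in\fp$, then $\zeta([x,y])$ is a combination of products of elements of smaller length. By Theorem 5.3, $G^j\subset\fp+[\fp,\fp]$ for large $j$. So finitely many $\zeta(x)$ generate $\cC$.

Since $G^{j+1}=[G^1,G^j]$ and $\pi[x,Y^ic]=(-1)^iz_{Y^ix}c$, the space $V\cap G^{j+1}$ is spanned by the $z_x(V\cap G^j)$ with $x\in G^1$. Hence, for $l>\kappa j$, the space $V_l$ is spanned by the images of the $V_{l'}$, $|l'-l|\le\kappa j$, under products of $j$ operators $z_x$ with $x$ in a fixed basis of $G^1$.

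If the spins are unbounded, one of these finitely many products is nonzero on infinitely many $V_{l'}$. Thus $\cZ^j\ne0$ for every $j$. By Nakayama's lemma, $\cC^j\ne0$.
\end{proof}

\begin{st}{6.4. Theorem}
If the spins of $G$ are unbounded, then some $a\in V_k$ of definite length satisfies $a^i\ne0$ for all $i\ge1$.
\end{st}

\begin{proof}
By Lemma 6.3, some generator $\zeta(a^{(m)})$, with $a$ of definite spin and length, is not nilpotent. Choose a minimal prime ideal $\fq\subset\cC$ not containing it. In characteristic zero, minimal primes are stable under all derivations (\cite{Di}, \S 3.3). So (6.2.1) holds in the domain $\cC/\fq$, in which we compute from now on.

Call $b\in V_l$ {\it visible} if $\zeta(b\otimes L^{2l})\ne0$. It suffices to show that the product of any two visible elements $a\in V_k$ and $b\in V_l$ is visible.

Let $p$ and $p'$ be the largest heights with $\zeta(a^{(p)})\ne0$ and $\zeta(b^{(p')})\ne0$. By (6.0.1), $|p|<k$ and $|p'|<l$. Let $m+m'=p+p'$. Formula (6.2.1) shows that $\zeta([a^{(m)},b^{(m')}])=0$ if $|m-p|>1$, while
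$$\zeta([a^{(p+1)},b^{(p'-1)}])=-\tfrac12(k+p+1)(l-p'+1)\,\zeta(a^{(p)})\,\zeta(b^{(p')})\ne0.$$
Consider the polynomial
$$\Phi(\xi,\eta)=\zeta\big([a\otimes(u+\xi v)^{2k},\ b\otimes(u+\eta v)^{2l}]\big).$$
We have just shown that its homogeneous component of degree $k+l-p-p'$ is a monomial times a nonzero quadratic form in $\xi,\eta$. So $\Phi$ is not divisible by $(\xi-\eta)^3$.

On the other hand, the $n$th transvectant of $(u+\xi v)^{2k}$ and $(u+\eta v)^{2l}$ is divisible by $(\xi-\eta)^n$, and only odd $n$ contribute to the bracket. Therefore the term with $n=1$ is nonzero. This means that $ab$ is visible.
\end{proof}

\section*{\S 7. The classification}

\begin{st}{7.1. Proposition}
Let $\fg$ be a finitely generated principal Lie algebra whose spins are unbounded. Then $R$ contains a non-nilpotent homogeneous element of positive degree.
\end{st}

\begin{proof}
Let $E$ be a finite dimensional $\fsl_2$-submodule generating $\fg$. Put
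$$F_0=\fsl_2,\qquad F_1=F_0+E,\qquad F_{j+1}=F_j+[E,F_j].$$
Then $\tilde G=\bigoplus_{j\ge1}F_j/F_{j-1}$ is as in 5.0, and its spins are unbounded.

Let $Z$ be the multiplicity space of spin 1 in $\tilde G$. By Lemma 2.3, $J=Z\cdot(\fsl_2\ltimes\tilde G)$ is a graded ideal. The quotient $G=\tilde G/J$ has no spin 1. Multiplication by $Z$ preserves spins and raises lengths, so for $l\ge2$ the shortest elements of $\tilde G(l)$ survive in $G$. Hence the spins of $G$ are unbounded.

Theorem 6.4 gives a non-nilpotent $a$ for $G$, of some length $j$ and spin $k\ge2$. Lift it to an element $t\in V_k$ with $t\otimes L^{2k}\subset F_j$. Then $t^i$ is a lift of $a^i$, so $t^i\ne0$.
\end{proof}

\ssec{7.2. Proof of Theorem 1.1.2}
More generally, let $\fg$ be a principal Lie algebra of countable dimension which contains a finitely generated subalgebra with unbounded spins. Take $t$ from Proposition 7.1.

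Since $R$ is graded and $t$ is not nilpotent, $1-t$ is not invertible. Choose a maximal ideal containing it. The residue field has at most countable dimension, so it is $\Cee$. This gives a character with $\psi(t)=1$.

Theorem 4.3 now gives a homomorphism $\fg\to\fL(q,\nu)$, identical on $\fsl_2$. Its image is infinite dimensional, since $\psi(t^i)=1$ for all $i$. \qed

\begin{st}{7.3. Lemma}
A finitely generated simple principal Lie algebra $\fg$ with bounded spins is finite dimensional.
\end{st}

\begin{proof}
Let $K$ be the largest spin. By the PBW theorem, the ideal generated by a $\fg_0$-submodule $M\subset\fg_K$ meets $\fg_K$ exactly in $M$. So $\fg_K$ is an irreducible module over the commutative Lie algebra $\fg_0$. Its dimension is at most countable, so $\fg_K=\Cee x$.

Comparing heights, we see that $[x,[x,\fg]]\subset\Cee x$, that is, $x$ is {\it extremal}. For $y\in\fg_m$ with $m\ne0$, the operator $\ad y$ is nilpotent. The span of the extremal elements is stable under all $\exp(s\ad y)$, hence under $\ad y$. Such elements $y$ generate $\fg$, so this span is an ideal and equals $\fg$.

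Thus $\fg$ is generated by finitely many extremal elements. In characteristic different from 2, any Lie algebra so generated is finite dimensional (\cite{ZK}, \cite{CSUW}).
\end{proof}

\begin{st}{7.4. Proposition}
Let $\fg$ be a simple principal Lie algebra with $V_1=\Cee$. If each finitely generated subalgebra has bounded spins, then $\fg$ is finite dimensional.
\end{st}

\begin{proof}
Let $\fs$ run over the finitely generated subalgebras. An ideal of $\fs$ is proper if and only if it has no spin 1. So $\fs$ has a largest proper ideal $\fr(\fs)$. The quotient $\bar\fs=\fs/\fr(\fs)$ is simple, and it is finite dimensional by Lemma 7.3.

For $\fs\subset\fs'$, we have $\fr(\fs')\cap\fs\subset\fr(\fs)$. Since $\fg$ is simple, every nonzero element of $\fg$ lies outside $\fr(\fs)$ for all sufficiently large $\fs$. Therefore every finite dimensional subspace of $\fg$ embeds in $\bar\fs$ for all sufficiently large $\fs$. So it suffices to bound $\dim\bar\fs$.

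We may fix $\fs$ such that $\fm=\bar\fs$ has rank at least 2, for otherwise all $\bar\fs$ equal $\fsl_2$. Let $\fs'\supset\fs$. The image of $\fs$ in $\bar\fs'$ is finite dimensional and maps onto $\fm$. Take a Levi subalgebra of this image containing $\fsl_2$. Each of its simple factors contributes a copy of $L^2$, so it is simple, and hence isomorphic to $\fm$.

Thus $\bar\fs'$ is an $\fm$-module, and the Cartan subalgebra $\fm_0$ kills its vectors of height 0. Each irreducible summand has such vectors. So its highest weight $\omega$ lies in the root lattice, and it has no nonzero weight that vanishes on $H$.

Since the rank is at least 2, we can fix $\theta\ne0$ in the root lattice with $\theta(H)=0$. The weights of the summand are the points of the root lattice in the convex hull of the Weyl orbit of $\omega$. As $\fm$ is simple, this hull contains a ball about 0 of radius proportional to $\|\omega\|$. It does not contain $\theta$, so $\|\omega\|$ is bounded in terms of $\fm$.

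Hence the spins of $\bar\fs'$, which are its exponents, are bounded independently of $\fs'$. Only finitely many simple Lie algebras have exponents below a given bound.
\end{proof}

\ssec{7.5. Proof of Theorem 1.1.1}
The algebras in ii) are simple by Lemmas 3.1 and 3.2.

Conversely, let $\fg$ be simple, principal and of countably infinite dimension. By Lemma 2.3 and Proposition 7.4, some finitely generated subalgebra has unbounded spins. By 7.2 and simplicity, $\fg$ embeds in some $\fL(q,\nu)$. So
$$\fg=\bigoplus_{k-1\in\Sigma}L^{2k},$$
where $\Sigma$ is an infinite subsemigroup of the nonnegative integers containing 0.

If the form of Lemma 3.1 were degenerate, its kernel would be $\bigoplus_{k\ge k_0}L^{2k}$ with $k_0\ge2$. It would meet $\fg$ in a proper nonzero ideal. So the form is non-degenerate, that is, $(q,\nu)\ne(0,0)$ and $\lambda\neq\pm2,\pm3,\dots$.

Let $k<l$ be spins of $\fg$, and put $j=l-k+1$. Since $m_1=1$, we have $\langle[L^{2j},L^{2k}],L^{2l}\rangle\ne0$. By invariance, $[L^{2k},L^{2l}]$ has a nonzero component in $L^{2j}$. Thus $\Sigma$ is closed under subtracting a smaller element from a larger one, and $\Sigma=\{0,d,2d,\dots\}$.

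By Corollary 4.2, $m_3(k,l)\ne0$ for some distinct spins $k,l\ge2$ of $\fg$. Then $k+l-3$ is also a spin, so $d$ divides 2. For $d=1$ we get $\fsl(\lambda)$, and for $d=2$ we get $\fosp(\lambda)$.

Finally, the two families have different spins. An isomorphism of pairs within one family can be made identical on $\fsl_2$ by an element of $SL_2$. It then acts on $L^{2k}$ by a scalar. Since $m_1=1$, this scalar has the form $c^{k-1}$, so the isomorphism multiplies $m_3$ by a constant. By Corollary 4.2 it preserves $(\alpha:\beta)$, and hence $\lambda^2$. \qed

\ssec{7.6. Proof of Corollary 1.1.3}
Heading i) is read off from the list. The vector of height 0 in $L^{2k}\subset\fsl(\lambda)$ is $(\ad Y)^k(X^k)$, which is the polynomial $f_{k0}$ of \cite{LS}, \S\S 8, 9. For $\lambda=\infty$ it is the zonal spherical harmonic. Heading ii) follows from Lemma 3.2. \qed

\begin{st}{7.7. Problem}
Extend Theorem $1.1.1$ to half-integer spins, where the Weyl algebra appears, and to Lie superalgebras with a principal $\mathfrak{osp}(1|2)$.
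\end{st}

\end{document}
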